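\documentclass[preprint,aps,prc,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact lepton and meson mass dependence of the decay $P\rightarrow l^{+}l^{-}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-photon amplitude of the decay $P\rightarrow l^{+}l^{-}$ is reduced, for a general analytic transition form factor, to a single integral over a spacelike variable. The formula is exact in the lepton mass $m$ and the meson mass $M$. Its weight is elementary and positive, and the hadronic structure enters through one explicit function that does not depend on the lepton. From it we obtain the lepton mass corrections to all orders at the physical point $q^{2}=M^{2}$. Their series converges for $2m<\Lambda$ and $M<2\Lambda$, where $\Lambda$ is the threshold of the form factor. For $M<\Lambda$ the meson mass corrections form a convergent series in derivatives of the form factor at equal spacelike virtualities, with an explicit bound on the remainder. We also show that no finite number of such derivatives gives an exact formula.
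\end{abstract}
\maketitle

\section{Introduction}

The decays of $\pi^{0}$, $\eta$ and $\eta'$ into a lepton pair are strongly suppressed in the Standard Model and are therefore sensitive to new interactions. They proceed mainly through two virtual photons. For a meson of momentum $q$ and mass $M$, and leptons of mass $m<M/2$, one has \cite{Drell,BG}
\begin{equation}
\frac{B(P\rightarrow l^{+}l^{-})}{B(P\rightarrow\gamma\gamma)}
=2\beta(M^{2})\left(\frac{\alpha m}{\pi M}\right)^{2}|\mathcal{A}(M^{2})|^{2},
\qquad \beta(q^{2})=\sqrt{1-\frac{4m^{2}}{q^{2}}},
\end{equation}
\begin{equation}
\mathcal{A}(q^{2})=\frac{2}{q^{2}}\int\frac{d^{4}k}{i\pi^{2}}\,
\frac{(qk)^{2}-q^{2}k^{2}}{k^{2}(q-k)^{2}[(p-k)^{2}-m^{2}]}\,F(t_{1},t_{2}).
\label{loop}
\end{equation}
Here $p$ is the lepton momentum, $t_{1}=-k^{2}$, $t_{2}=-(q-k)^{2}$, and $F$ is the symmetric $P\rightarrow\gamma^{\ast}\gamma^{\ast}$ form factor with $F(0,0)=1$. We write $G(t)=F(t,t)$.

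The two-photon cut produces the structure independent function \cite{BMAB,DE}
\begin{equation}
U(q^{2})=q^{2}\int_{0}^{\infty}\frac{d\sigma}{\sigma(\sigma-q^{2})}\,
\frac{\ln y(\sigma)}{2\beta(\sigma)},\qquad y=\frac{1-\beta}{1+\beta},
\label{U}
\end{equation}
whose value at $q^{2}=M^{2}+i0$ is
\begin{equation}
U(M^{2})=\frac{1}{\beta}\left[\frac{1}{4}\ln^{2}y+\frac{\pi^{2}}{12}
+\mathrm{Li}_{2}(-y)+\frac{i\pi}{2}\ln y\right].
\end{equation}
If both masses are small compared with the scale $\Lambda$ of the form factor, then $\mathcal{A}(M^{2})\approx U(M^{2})+\mathcal{A}(0)$. Dorokhov and Ivanov expressed $\mathcal{A}(0)$ through an inverse moment of $G$ \cite{DI07}, and then resummed all powers of $m^{2}/\Lambda^{2}$ in this constant \cite{DI08}. A compact integral for $\mathcal{A}(0)$ is given in \cite{Weil}. These results contain no powers of $M^{2}/\Lambda^{2}$. Such powers were treated for a general form factor by Dorokhov, Ivanov and Kovalenko \cite{DIK}, who in turn dropped the powers of $m^{2}/\Lambda^{2}$. The mixed terms are absent from both resummations, and neither comes with a bound on what is omitted.

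Calculations that keep both masses have followed other routes. For pole models and rational approximants, (\ref{loop}) reduces to standard loop functions \cite{Sil,MSP}. The most precise predictions integrate these functions against a double spectral density \cite{HHKL,Mess}. For other form factors the integral has been computed numerically along deformed contours \cite{Weil}. In lattice QCD the hadronic matrix element is folded with a numerically tabulated kernel of two coordinates \cite{Christ}. Closest to the present work is the appendix of \cite{HHKL}. There the loop functions of the double spectral representation are rotated to spacelike momenta, and a form factor of one variable is introduced for illustration. The amplitude is not expressed through that function, and it is noted that the rotation does not work for a general $F$.

In this paper we construct, from the values of $F$ alone, a function $S(t)$ that determines the physical amplitude exactly for every lepton mass. The main result is the representation (\ref{master}). It leads to the series (\ref{series}), which extends the resummation of \cite{DI08} from $q^{2}=0$ to $q^{2}=M^{2}$ and includes all mixed terms. It also leads to an expansion in purely spacelike quantities with the error bound (\ref{bound}).

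\section{One-dimensional integral representation}

Let $\Omega$ be the complex plane cut along $(-\infty,-\Lambda^{2}]$. We assume that
\begin{itemize}
\item[(a)] $F$ is holomorphic in $\Omega\times\Omega$;
\item[(b)] $\|F\|_{\lambda}=\sup\{|F(t_{1},t_{2})|:\operatorname{Re}t_{1,2}>-\lambda\}$ is finite for $0<\lambda<\Lambda^{2}$;
\item[(c)] $G(t)=O(t^{-\delta})$ as $t\rightarrow+\infty$, for some $0<\delta\leq1/2$.
\end{itemize}
Neither factorization nor positivity of a spectral density is required, and $F(t,0)$ need not decrease. Vector meson dominance satisfies these conditions with $\Lambda=M_{V}$. The dispersive pion form factor of \cite{HHKL} satisfies them in the isospin limit with $\Lambda=2M_{\pi}$.

The integral (\ref{loop}) is understood in the usual way. It is evaluated at $q^{2}<0$ in the Euclidean metric with a Pauli-Villars factor, which is then removed, and the result is continued to $q^{2}=M^{2}+i0$. The function $F$ stays fixed during this continuation, so no form factor of an off-shell meson is involved.

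We first construct $S$. Separate the singly and doubly virtual parts of the form factor,
\begin{equation}
F(t_{1},t_{2})=1+t_{1}\varphi(t_{1})+t_{2}\varphi(t_{2})+t_{1}t_{2}R(t_{1},t_{2}),
\qquad\varphi(t)=\frac{F(t,0)-1}{t}.
\label{dec}
\end{equation}
The functions $\varphi$ and $R$ are holomorphic in $\Omega$ and $\Omega\times\Omega$. For $u\in\Omega$ put
\begin{equation}
\widehat{R}(u,z)=\oint\frac{d\zeta}{2\pi i\zeta}\,
R\left(u+\zeta,\,u+\frac{uz}{\zeta}\right).
\label{Rhat}
\end{equation}
The singularities of the integrand lie on the ray $\zeta=-(u+\sigma_{1})$ and on the arc $\zeta=-uz/(u+\sigma_{2})$, with $\Lambda^{2}\leq\sigma_{1,2}\leq\infty$. The contour runs once anticlockwise around the arc and avoids the ray. It exists, and $\widehat{R}$ is holomorphic in $(u,z)$, as long as the two sets are disjoint:
\begin{equation}
(u+\sigma_{1})(u+\sigma_{2})\neq uz\quad\text{for all }\sigma_{1,2}\geq\Lambda^{2}.
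\label{pinch}
\end{equation}
Since $(u+\Lambda^{2})^{2}\geq4\Lambda^{2}u$, this holds for all $u\geq0$ if $z\notin[4\Lambda^{2},\infty)$. Now define
\begin{align}
H(u,z)&=1+2u\,\varphi(u-z)+u^{2}\widehat{R}(u,z),\label{H}\\
S(t)&=2\int_{0}^{1}ds\,s\,H\big(st,(1-s)q^{2}\big).\label{S}
\end{align}
For $t\geq0$ the function $S$ is holomorphic in $q^{2}\notin[\Lambda^{2},\infty)$. It does not depend on $m$. Note that $H(u,0)=G(u)$.

For large $u$ and bounded $z$, choose the contour $|\zeta|=\Lambda\sqrt{u}$. Both arguments of $R$ are then $u+O(\sqrt{u})$. By (b) and Cauchy's inequality, the derivative of $F$ with respect to an argument in this range is $O(1/u)$. Hence
\[
u^{2}\widehat{R}=G(u)-2F(u,0)+1+O(u^{-1/2}),\qquad
2u\,\varphi(u-z)=2F(u,0)-2+O(u^{-1}),
\]
and $H=G(u)+O(u^{-1/2})$. It follows that
\begin{equation}
S(t)=1+O(t)\quad(t\rightarrow0),\qquad S(t)=O(t^{-\delta})\quad(t\rightarrow\infty),
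\label{est}
\end{equation}
uniformly on compact sets of $q^{2}\notin[\Lambda^{2},\infty)$.

Let us turn to the loop integral at $q^{2}<0$. Multiply $F$ by $[(1+\varepsilon t_{1})(1+\varepsilon t_{2})]^{-2}$, with $0<\varepsilon<1/(2\Lambda^{2})$, and keep the name $F$ for the product. Its double inverse Laplace transform along $\operatorname{Re}t_{1,2}=-\lambda$ converges absolutely and is $O(e^{-\lambda(a+b)})$. Integrating that transform once in each variable gives
\begin{equation}
\frac{F(t_{1},t_{2})}{t_{1}t_{2}}=\int_{0}^{\infty}da\,db\,\nu(a,b)\,e^{-at_{1}-bt_{2}},
\label{Lap}
\end{equation}
where $\nu$ is bounded and is $O(\rho^{2})$ at small $\rho=a+b$.

Exponentiate the lepton propagator with a parameter $c$. The loop integral is now Gaussian, with the exponent $(abq^{2}-c^{2}m^{2})/(\rho+c)$ left after the shift of $k$. The numerator $2[(qk)^{2}-q^{2}k^{2}]/q^{2}$ averages to $3/(\rho+c)+2c^{2}P^{2}/(\rho+c)^{2}$, where $P^{2}=q^{2}/4-m^{2}$. With $x=c/(\rho+c)$ we get
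\begin{equation}
\mathcal{A}=-\int_{0}^{\infty}da\,db\,\nu K,\qquad
K=\int_{0}^{1}dx\left[\frac{3(1-x)}{\rho^{2}}+\frac{2x^{2}P^{2}}{\rho}\right]E(x),
\label{Schw}
\end{equation}
\begin{equation}
E(x)=e^{(1-x)\kappa q^{2}-\rho t_{x}},\qquad\kappa=\frac{ab}{\rho},\qquad
t_{x}=\frac{m^{2}x^{2}}{1-x}.
\end{equation}
The variable $t_{x}$ is familiar from the spacelike formula for the vacuum polarization contribution to $g-2$ \cite{LPR}. With $E$ replaced by its upper bound $e^{-\rho t_{x}}$, each term of $K$ is $O(\rho^{-2})$ at small $\rho$ and $O(\rho^{-5/2})$ at large $\rho$. Thus (\ref{Schw}) converges absolutely.

The factor $e^{(1-x)\kappa q^{2}}$ ties the lepton variable $x$ to the hadronic variables $a$ and $b$. The key step is to undo this. Introduce
\begin{equation}
\Sigma(t)=2t^{2}\int_{0}^{1}ds\,s^{3}e^{-\rho st}\,
I_{0}\left(2\sqrt{ab\,q^{2}t\,s(1-s)}\right),
\end{equation}
where $I_{0}$ is the modified Bessel function. We claim that
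\begin{align}
\frac{3}{\rho^{2}}\int_{0}^{1}dx\,(1-x)E(x)&=\frac{3}{2}\int_{0}^{1}dx\,\frac{2-x}{1-x}\,\Sigma(t_{x}),\label{id1}\\
\frac{2m^{2}}{\rho}\int_{0}^{1}dx\,x^{2}E(x)&=\int_{0}^{1}dx\,\Sigma(t_{x}).\label{id2}
\end{align}

To prove this, choose units with $\rho=1$ and compare the coefficients of $(\kappa q^{2})^{k}/k!$. That of $E$ is $(1-x)^{k}e^{-t_{x}}$. That of $\Sigma$, with its Mellin transform $\widetilde{\Sigma}_{k}(w)=\int_{0}^{\infty}dt\,t^{w-1}\Sigma_{k}(t)$, is
\[
\Sigma_{k}(t)=\frac{2}{k!}\int_{0}^{1}ds\,s(1-s)^{k}(st)^{k+2}e^{-st},\qquad
\widetilde{\Sigma}_{k}(w)=\frac{2\Gamma(k+2+w)\Gamma(2-w)}{\Gamma(k+3-w)}.
\]
Take the Mellin transform of both identities with respect to $m^{2}$, for $0<\operatorname{Re}w<1/2$. It turns a function $X(t_{x})$ into $(1-x)^{w}x^{-2w}\widetilde{X}(w)$. On the left of (\ref{id2}) we use $m^{2}x^{2}=(1-x)t_{x}$. On the right-hand sides we use
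\begin{equation}
\begin{gathered}
\int_{0}^{1}dx\,\frac{2-x}{1-x}\,\frac{(1-x)^{w}}{x^{2w}}=Y(w),\qquad
\int_{0}^{1}dx\,\frac{(1-x)^{w}}{x^{2w}}=wY(w),\\
Y(w)=\frac{\Gamma(w)\Gamma(1-2w)}{\Gamma(2-w)}.
\end{gathered}
\label{Y}
\end{equation}
Both sides of (\ref{id1}) become $3\Gamma(w)\mathrm{B}(1-2w,k+2+w)$, with $\mathrm{B}$ the Euler beta function. Both sides of (\ref{id2}) become $2\Gamma(w+1)\mathrm{B}(1-2w,k+2+w)$. So the coefficients agree. All their integrands are positive, and the series on the left converge for every $q^{2}$. The sums may therefore be taken under the integrals, which proves the claim.

Adding (\ref{id1}) and $P^{2}/m^{2}$ times (\ref{id2}), we obtain
\begin{equation}
K=\int_{0}^{1}dx\,W(x,q^{2})\,\Sigma(t_{x}),\qquad
W(x,q^{2})=\frac{3}{2}\,\frac{2-x}{1-x}+\frac{q^{2}}{4m^{2}}-1.
\label{W}
\end{equation}
The integration over $a$ and $b$ in (\ref{Schw}) may now be done first. Indeed, $|I_{0}|\leq1$ for $q^{2}<0$, and the identities at $q^{2}=0$ reduce absolute convergence to the estimate already given. With $u=st$ and $z=(1-s)q^{2}$, the integral needed is
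\begin{align}
u^{2}\int_{0}^{\infty}da\,db\,\nu\,e^{-\rho u}I_{0}\big(2\sqrt{abuz}\big)
&=u^{2}\sum_{k=0}^{\infty}\frac{(uz)^{k}}{(k!)^{2}}\,
\partial_{1}^{k}\partial_{2}^{k}\frac{F}{t_{1}t_{2}}\bigg|_{t_{1}=t_{2}=u}\nonumber\\
&=H(u,z)+\frac{z}{u-z}.
\label{sum}
\end{align}
For $|z|<u$ the first equality follows from (\ref{Lap}) and the boundedness of $\nu$. The second follows from (\ref{dec}), whose constant, singly virtual and doubly virtual terms give $u/(u-z)$, $2u\varphi(u-z)$ and $u^{2}\widehat{R}$. The first and last members of (\ref{sum}) are holomorphic inside the parabola $|\operatorname{Re}\sqrt{z}|<\sqrt{u}$, so they agree for all $z<0$.

The term $H$ produces $S$. In the other term we substitute $\sigma=ts/(1-s)$. This gives
\begin{equation}
\mathcal{A}=-\int_{0}^{1}dx\,W(x,q^{2})\left[S(t_{x})
+\int_{0}^{\infty}d\sigma\,\frac{q^{2}}{\sigma-q^{2}}\,\frac{2\sigma t_{x}}{(\sigma+t_{x})^{3}}\right].
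\label{pre}
\end{equation}
In the second part write $W(x,q^{2})=W(x,\sigma)-(\sigma-q^{2})/(4m^{2})$ and use $\int_{0}^{\infty}d\sigma\,2\sigma t/(\sigma+t)^{3}=1$. Its contribution to $\mathcal{A}$ is then
\begin{equation}
\frac{q^{2}}{4m^{2}}-q^{2}\int_{0}^{\infty}\frac{d\sigma\,J(\sigma)}{\sigma(\sigma-q^{2})},\qquad
J(\sigma)=2\sigma^{2}\int_{0}^{1}dx\,\frac{W(x,\sigma)\,t_{x}}{(\sigma+t_{x})^{3}}.
\label{J}
\end{equation}
The substitution $v=x/(2-x)$ yields, with $\beta=\beta(\sigma)$,
\[
J=4\int_{0}^{1}dv\,\frac{v^{2}(1-v)\,[3-\beta^{2}(2+v)]}{(1-\beta^{2}v^{2})^{3}}.
\]
The coefficient of $\beta^{2n}$ in this integral is
\[
\frac{3(n+1)}{2n+3}-\frac{2n}{2n+1}-\frac{n}{2n+3}=\frac{1}{2n+1}.
\]
Hence $J=-\ln y/(2\beta)$ for $\sigma>4m^{2}$, and by analyticity for all $\sigma>0$. The contribution (\ref{J}) is therefore $q^{2}/(4m^{2})+U(q^{2})$.

It remains to remove the regulator. The regulated form factors converge to $F$ locally uniformly in $\Omega\times\Omega$, and they satisfy (b) and (c) uniformly in $\varepsilon$. The estimates (\ref{est}) are then uniform too, and dominated convergence applies. Continuing in $q^{2}$, we arrive at the main result. \emph{For every form factor obeying (a)--(c), every $m>0$ and every $q^{2}\notin[0,\infty)$,}
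\begin{equation}
\boxed{\;\mathcal{A}(q^{2})=U(q^{2})+1-\int_{0}^{1}dx\left\{
\frac{3}{2}\,\frac{2-x}{1-x}\,S(t_{x})
+\frac{q^{2}-4m^{2}}{4m^{2}}\,\big[S(t_{x})-1\big]\right\}\;}
\label{master}
\end{equation}
\emph{with $t_{x}=m^{2}x^{2}/(1-x)$ and $S$ given by (\ref{S}). The physical amplitude is the boundary value at $q^{2}=M^{2}+i0$.} The weight of $S$ is $W(x,M^{2})$, which is positive for $M>2m$.

For $M<\Lambda$ one simply sets $q^{2}=M^{2}$ in $S$. In fact, for all $M<2\Lambda$ the contour in (\ref{Rhat}) can be the circle $|\zeta|=\sqrt{uz}$. Then $\widehat{R}$ is the average of $R(\tau,\bar{\tau})$ over $\tau=u+\sqrt{uz}\,e^{i\theta}$, where $\operatorname{Re}\tau\geq-M^{2}/4$, and no singularity is met. The singly virtual part of $S$ can be written as
\begin{equation}
\frac{4t}{(t+q^{2})^{3}}\left[D(q^{2})+\int_{0}^{t}d\tau\,(\tau+q^{2})^{2}\varphi(\tau)\right],\qquad
D(q^{2})=\int_{-q^{2}}^{0}d\tau\,(\tau+q^{2})^{2}\varphi(\tau).
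\label{D}
\end{equation}
For $\Lambda\leq M<2\Lambda$ the hadronic cut thus affects only the number $D(M^{2}+i0)$, which we assume to be finite. At large $t$ the expression (\ref{D}) differs from its value at $q^{2}=0$ by $O(1/t)$. So (\ref{est}) persists, and the limit can again be taken inside the integral. For $M\geq2\Lambda$ the limit is taken after the integration.

As a first check, let $F$ be real at spacelike arguments and $\Lambda<M<2\Lambda$. Only $U$ and $D$ are then complex, and by (\ref{J}) the latter contributes $-2DJ(M^{2})/M^{4}$ to the amplitude. Hence
\begin{equation}
\operatorname{Im}\mathcal{A}(M^{2})=\frac{\pi\ln y}{2\beta}
\left[1-\frac{2}{\pi}\int_{\Lambda^{2}}^{M^{2}}\frac{d\sigma}{\sigma}
\left(1-\frac{\sigma}{M^{2}}\right)^{2}\operatorname{Im}F(-\sigma-i0,0)\right].
\end{equation}
This is the sum of the two-photon cut and the photon-hadron cuts discussed in \cite{MSP,Mess}.

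\section{Resummation of the lepton mass corrections}

Let $q^{2}=M^{2}+i0$ with $M<2\Lambda$. We first show that $S$ is holomorphic in the disc $|t|<\Lambda^{2}$. For the singly virtual part this is seen from (\ref{H}) and (\ref{S}) if $M<\Lambda$, and from (\ref{D}) otherwise. For the doubly virtual part we must verify (\ref{pinch}) for $|u|<\Lambda^{2}$ and $0\leq z<4\Lambda^{2}$. Equality in (\ref{pinch}) is a real quadratic equation for $u$. We have seen that it has no root $u\geq0$. It has none in $(-\Lambda^{2},0)$, where its left side is positive and its right side is not. Nonreal roots have $|u|^{2}=\sigma_{1}\sigma_{2}\geq\Lambda^{4}$. This proves the statement.

We now apply the Mellin-Barnes method of \cite{Efimov,DI08}. Owing to (\ref{master}), one Mellin variable is enough. From (\ref{Y}),
\begin{equation}
\mathcal{A}(M^{2})=U(M^{2})+\frac{M^{2}}{4m^{2}}
-\int\frac{dw}{2\pi i}\,m^{-2w}\,\widetilde{S}(w)\,Y(w)
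\left[\frac{3}{2}+w\,\frac{M^{2}-4m^{2}}{4m^{2}}\right],
\label{MB}
\end{equation}
along a vertical line with $0<\operatorname{Re}w<\delta$. Let $S=\sum s_{n}t^{n}$, with $s_{0}=1$. For any $0<T<\Lambda^{2}$ the continuation of $\widetilde{S}$ to the left is
\begin{equation}
\widetilde{S}(w)=\sum_{n=0}^{\infty}\frac{s_{n}T^{w+n}}{w+n}+\int_{T}^{\infty}dt\,t^{w-1}S(t).
\label{cont}
\end{equation}
Near $w=-n$, with an arbitrary scale $\mu$,
\[
\mu^{-2(w+n)}\widetilde{S}(w)=\frac{s_{n}}{w+n}+c_{n}+\dots,\qquad
Y(w)=(-1)^{n}C_{n}\left[\frac{1}{w+n}+d_{n}+\dots\right].
\]
Here $C_{n}=(2n)!/[n!(n+1)!]$ and $d_{n}=\psi(n+1)+\psi(n+2)-2\psi(2n+1)$. The $c_{n}$ are the subtracted inverse moments
\begin{equation}
c_{n}=\int_{0}^{\infty}\frac{dt}{t^{n+1}}
\Big[S(t)-\sum_{j<n}s_{j}t^{j}-\theta(\mu^{2}-t)\,s_{n}t^{n}\Big].
\end{equation}
The residues at the double poles involve the $\mu$-independent combinations
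\begin{equation}
L_{n}=c_{n}+s_{n}\left(\ln\frac{\mu^{2}}{m^{2}}+d_{n}\right).
\end{equation}
The residue of $m^{-2w}\widetilde{S}Y$ is $(-m^{2})^{n}C_{n}L_{n}$, and that of $m^{-2w}w\widetilde{S}Y$ is $(-m^{2})^{n}C_{n}(s_{n}-nL_{n})$.

Move the contour to $\operatorname{Re}w=-N-1/2$. On this line $\widetilde{S}=O(T^{-N})$ by (\ref{cont}). The duplication formula gives
\[
Y(w)=\frac{2\cdot4^{-w}}{\sin\pi w}\,\mathrm{B}\left(\tfrac{1}{2}-w,\tfrac{3}{2}\right)
=O\big(4^{N}e^{-\pi|\operatorname{Im}w|}\big).
\]
The remaining integral is therefore $O\big(N(4m^{2}/T)^{N}\big)$, and it tends to zero if $4m^{2}<T$. \emph{For $2m<\Lambda$ and $M<2\Lambda$ the physical amplitude is thus given by the convergent series}
\begin{align}
\mathcal{A}(M^{2})=U(M^{2})+\sum_{n=0}^{\infty}(-m^{2})^{n}\Big\{
&C_{n}\Big[s_{n}-\Big(n+\frac{3}{2}\Big)L_{n}\Big]\nonumber\\
&+\frac{M^{2}}{4}\,C_{n+1}\big[s_{n+1}-(n+1)L_{n+1}\big]\Big\}.
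\label{series}
\end{align}
The numbers $s_{n}$ and $c_{n}$ are exact in $M$ and common to electrons and muons. Even for $\Lambda=2M_{\pi}\approx279$ MeV, both inequalities hold for $\pi^{0}\rightarrow e^{+}e^{-}$, $\eta\rightarrow e^{+}e^{-}$ and $\eta\rightarrow\mu^{+}\mu^{-}$.

At $q^{2}=0$ we have $\widetilde{S}=2\widetilde{G}/(2-w)$, and (\ref{MB}) becomes
\[
\mathcal{A}(0)=\int\frac{dw}{2\pi i}\,m^{-2w}\,\widetilde{G}(w)\,(2w-3)\,
\frac{\Gamma(w)\Gamma(1-2w)}{\Gamma(3-w)}.
\]
Its residues form the series of \cite{DI08}. For $M\neq0$, the coefficient of $\ln m^{2}$ in the $n=0$ term of (\ref{series}) is
\[
\frac{3}{2}+\frac{M^{2}s_{1}}{4}=\frac{3}{2}+\int_{0}^{1}\frac{ds}{s}\,(1-s)^{2}\big[1-F(-sM^{2},0)\big],
\]
in agreement with \cite{DIK}.

\section{Spacelike expansion of the meson mass corrections}

Let now $M<\Lambda$. Leibniz's rule turns the series in (\ref{sum}) into $\sum_{k}(z/u)^{k}g_{k}(u)$, where
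\begin{equation}
g_{k}(u)=\sum_{i,j=0}^{k}\frac{(-u)^{i+j}}{i!\,j!}\,F^{(i,j)}(u,u)
\label{g}
\end{equation}
and $F^{(i,j)}=\partial_{1}^{i}\partial_{2}^{j}F$. The Taylor series of $S$ in $q^{2}$ is therefore $S=\sum_{k}M^{2k}S_{k}$, with
\begin{equation}
S_{0}(t)=2\int_{0}^{1}ds\,s\,G(st),\qquad
S_{k}(t)=2\int_{0}^{1}ds\,s(1-s)^{k}\,\frac{g_{k}(st)-1}{(st)^{k}}\quad(k\geq1).
\label{Sk}
\end{equation}
Only real, equal, spacelike virtualities appear. Since (\ref{est}) is uniform on compact subsets of $|q^{2}|<\Lambda^{2}$, the series can be integrated term by term in (\ref{master}). Denote by $\mathcal{A}_{N}$ the result of keeping $k\leq N$ in $S$, with the rest of (\ref{master}) unchanged.

To bound the error, fix $\lambda$ with $M^{2}<\lambda<\Lambda^{2}$ and use units with $\lambda=1$. Observe that $g_{k}(u)$ is a Taylor polynomial of $F$ about $(u,u)$, evaluated at the origin. For a function $\chi$ that is bounded and holomorphic in $\operatorname{Re}\tau\geq-1$, the corresponding remainder is
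\[
\mathcal{E}_{k}\chi=\chi(0)-\sum_{i=0}^{k}\frac{(-u)^{i}}{i!}\chi^{(i)}(u)
=\oint\frac{d\tau}{2\pi i}\,\frac{(-u)^{k+1}\chi(\tau)}{\tau\,(\tau-u)^{k+1}}.
\]
Open the contour onto the line $\operatorname{Re}\tau=-1$. There $|\tau-u|\geq1+u$, and the Cauchy-Schwarz inequality gives $\int|d\tau|/|\tau(\tau-u)|\leq\pi/\sqrt{1+u}$. With $v=u/(1+u)$ we find
\[
|\mathcal{E}_{k}\chi|\leq e_{k}\sup|\chi|,\qquad e_{k}=\tfrac{1}{2}\,u\,v^{k}\sqrt{1-v}.
\]
If $\mathcal{V}$ denotes evaluation at zero, then $g_{k}=(\mathcal{V}-\mathcal{E}_{k})\otimes(\mathcal{V}-\mathcal{E}_{k})F$. Since $\sqrt{1-v}+v/4\leq1$,
\begin{equation}
|g_{k}(u)-1|\leq(2e_{k}+e_{k}^{2})\,\|F\|_{\lambda}\leq u\,v^{k}\,\|F\|_{\lambda}.
\label{gb}
\end{equation}

In terms of $t=t_{x}$, the two measures in (\ref{master}) satisfy
\[
\frac{2-x}{1-x}\,dx=x\,\frac{dt}{t}\leq\frac{dt}{t},\qquad
\frac{dx}{m^{2}}=\frac{x^{3}}{2-x}\,\frac{dt}{t^{2}}\leq\frac{dt}{t(t+m^{2})},
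\]
because $x^{3}/(2-x)\leq x^{2}\leq t/(t+m^{2})$. For $k\geq2$, Eqs.~(\ref{Sk}) and (\ref{gb}) then give
\begin{align*}
\frac{3}{2}\int_{0}^{1}dx\,\frac{2-x}{1-x}\,|S_{k}(t_{x})|&\leq\frac{3\|F\|_{\lambda}}{(k-1)(k+1)(k+2)},\\
\frac{P^{2}}{m^{2}}\int_{0}^{1}dx\,|S_{k}(t_{x})|&\leq\frac{M^{2}}{2}\|F\|_{\lambda}
\int_{0}^{1}ds\,s^{2}(1-s)^{k}\int_{0}^{\infty}\frac{du\,(1+u)^{-k}}{u+sm^{2}}.
\end{align*}
The substitution $u'=[1-(1+u)^{1-k}]/(k-1)\leq u$ bounds the inner integral by $\ln\{1+1/[(k-1)sm^{2}]\}$. This is a concave function of $1/s$. The weight $s^{2}(1-s)^{k}$ has total mass $2/[(k+1)(k+2)(k+3)]$, and the mean of $1/s$ with respect to it is $(k+3)/2\leq5(k-1)/2$. By Jensen's inequality the second line is at most
\[
\frac{M^{2}\|F\|_{\lambda}}{(k+1)(k+2)(k+3)}\,\ln\left(1+\frac{5}{2m^{2}}\right).
\]
Both bounds decrease with $k$. Multiply by $M^{2k}$, sum over $k>N$ and restore the units. \emph{For every $N\geq1$ and $r=M^{2}/\lambda<1$,}
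\begin{equation}
|\mathcal{A}(M^{2})-\mathcal{A}_{N}|\leq
\frac{\|F\|_{\lambda}\;r^{N+1}}{(1-r)(N+2)(N+3)}
\left[\frac{3}{N}+\frac{r}{N+4}\ln\left(1+\frac{5\lambda}{2m^{2}}\right)\right].
\label{bound}
\end{equation}

The limit $\lambda=\Lambda^{2}$ is allowed if the norm stays finite. For $\pi^{0}\rightarrow e^{+}e^{-}$ and $\lambda=4M_{\pi^{\pm}}^{2}$ one has $r=0.234$, and the logarithm equals $13.5$. For $N=1,2,3$ the error is then below
\begin{equation}
0.022\,\|F\|_{\lambda},\qquad0.0017\,\|F\|_{\lambda},\qquad0.0002\,\|F\|_{\lambda}.
\label{numbers}
\end{equation}
The norm is the only input from outside the spacelike region. For orientation, $\rho$-meson dominance gives $\|F\|_{\lambda}=(1-\lambda/M_{\rho}^{2})^{-2}\approx1.3$.

No exact spacelike formula can stop at a finite number of derivatives. To see this, add to $F$ the function
\[
\delta F=e^{-h(t_{1}+t_{2})}-e^{-2h(t_{1}+t_{2})},\qquad h>0,
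\]
which preserves (a)--(c) and the normalization. It has the representation (\ref{Lap}) with $\nu=1$ for $h\leq\min(a,b)<2h$ and $\nu=0$ elsewhere. On this set $\kappa\leq2h$, so (\ref{Schw}) converges for all $q^{2}$ and applies at $q^{2}=M^{2}$, where $K>0$. On the square $h\leq a,b\leq2h$ we have $\kappa\geq h/2$ and $\rho\leq4h$. Hence $E(x)\geq e^{hM^{2}/4}$ on an interval $0\leq x\leq x_{0}$ independent of $h$, and
\[
|\delta\mathcal{A}(M^{2})|\geq\mathrm{const}\cdot e^{hM^{2}/4}.
\]
In the quadrant $t_{1,2}\geq0$, however, any fixed derivative of $\delta F$ times any polynomial grows at most as a power of $h$ when $h\rightarrow\infty$. So the amplitude cannot be written as a constant plus the integral of $F$ against a weight on that quadrant, even if the weight is a tempered distribution. This makes precise the remark in \cite{HHKL} on the Wick rotation of a general form factor.

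We close with vector meson dominance, $F=1/[(1+t_{1})(1+t_{2})]$ in units with $\Lambda=M_{V}=1$. Here
\[
\varphi(\tau)=-\frac{1}{1+\tau},\qquad\widehat{R}(u,z)=\frac{1}{(1+u)^{2}-uz},\qquad
g_{k}=(1-v^{k+1})^{2}.
\]
For $1<q^{2}<4$ one has $\operatorname{Im}D(q^{2}+i0)=-\pi(q^{2}-1)^{2}$. Since $W(x,M^{2})>0$, the integral of $S$ with this weight is singular at $q^{2}=1$. The sequence $\mathcal{A}_{N}$ therefore diverges for $M>\Lambda$, and the range $M<\Lambda$ cannot be extended beyond the threshold.

The Mellin transforms of (\ref{Sk}) are
\[
\widetilde{S}_{k}(w)=2\,\mathrm{B}(2-w,k+1)\,\big[\mathrm{B}(w+k+2,k-w)-2\,\mathrm{B}(w+1,k-w)\big].
\]
At $\mu=1$, the pairs $(s_{n},c_{n})$ for $n=0,1,\dots$ are $(1,-\frac{1}{2})$, $(-\frac{4}{3},\frac{2}{9})$, $(\frac{3}{2},-\frac{1}{8})$ for $S_{0}$. They are $(0,-\frac{5}{9})$, $(-\frac{1}{3},\frac{1}{6})$ for $S_{1}$, and $(0,-\frac{19}{120})$ for $S_{2}$. Also $d_{0}=1$, $d_{1}=-\frac{1}{2}$ and $d_{2}=-\frac{5}{6}$. With $\xi=m/\Lambda$, $\omega=M/\Lambda$ and $\ell=\ln\xi^{2}$, Eq.~(\ref{series}) gives
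\begin{align}
\mathcal{A}-U={}&\frac{3}{2}\ell+\frac{1}{4}
+\xi^{2}\left(\frac{10}{3}\ell+\frac{32}{9}\right)
+\omega^{2}\left(\frac{5}{18}-\frac{\ell}{3}\right)\nonumber\\
&+\xi^{4}\left(\frac{21}{2}\ell+\frac{101}{8}\right)
-\xi^{2}\omega^{2}\left(\frac{2}{3}\ell+\frac{23}{24}\right)
+\omega^{4}\left(\frac{17}{240}-\frac{\ell}{12}\right)+\dots
\label{VMD}
\end{align}
This model provides an independent test, because its amplitude is known in terms of scalar loop functions, Eqs.~(A2) and (A3) of \cite{HHKL}. Their expansion reproduces every term of (\ref{VMD}). In particular, when powers of $\xi$ are dropped they reduce to
\[
\mathcal{A}-U=\frac{\ell-1}{\omega^{2}}
+\frac{(1-\omega^{2})^{2}}{\omega^{4}}\big[\mathrm{Li}_{2}(\omega^{2})+\ell\ln(1-\omega^{2})\big]
+\frac{2(4-\omega^{2})}{\omega^{2}}\arcsin^{2}\frac{\omega}{2}.
\]
The $\omega^{2}$ term also agrees with \cite{DIK}.\footnote{At order $\omega^{4}$, expanding Eq.~(13) of the arXiv version of \cite{DIK} gives the same logarithm but the constant $43/360$. The scalar loop functions confirm $17/240$.}

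\section{Conclusions}

We have shown that the lepton and hadron parts of the $P\rightarrow l^{+}l^{-}$ amplitude separate exactly into an elementary weight and a function of one variable, Eq.~(\ref{master}). The function is built from values of the form factor, and no double spectral density has to be known. As a result, the resummation of \cite{DI08} is extended to the physical point, with the full dependence on the meson mass and a proof of convergence. Below the hadronic threshold the amplitude follows from derivatives of the form factor at equal spacelike virtualities, with the error bound (\ref{bound}).

The discrepancy with experiment that motivated \cite{DI08} has largely disappeared. With improved radiative corrections \cite{RC}, the KTeV measurement \cite{KTeV} corresponds to $B(\pi^{0}\rightarrow e^{+}e^{-})=6.85(27)(23)\cdot10^{-8}$, and the preliminary NA62 value is $6.22(39)\cdot10^{-8}$ (see \cite{Mess}). The dispersive prediction is $6.25(3)\cdot10^{-8}$ \cite{HHKL}. In that calculation the hadronic uncertainty of $\operatorname{Re}\mathcal{A}$ is $0.10$, while the approximation $U+\mathcal{A}(0)$ is off by $0.16$. By (\ref{numbers}), $\mathcal{A}_{1}$ is accurate to $0.044$ and $\mathcal{A}_{2}$ to $0.0034$ for every admissible form factor with $\|F\|_{\lambda}\leq2$.

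We have not made a new numerical prediction, and our results do not reduce the uncertainty of the form factor itself. They allow any determination of it to be converted into electron and muon amplitudes, at lowest order in QED, with the mass corrections either exact or bounded.

\end{document}
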